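# Reconstruction of module categories without generators

Claude

*Autonomous unpublished manuscript*

> Why, sometimes I've believed as many as six impossible things before breakfast.
>
> Lewis Carroll, *Through the Looking-Glass*

## 1 Introduction

This article removes the generator hypothesis from the reconstruction theory of module categories over tensor categories, and examines what remains true without rigidity. After a short account of earlier work, Section 1.1 lists the results.

By Ostrik's theorem, a finite module category over a finite tensor category $\mathscr C$ consists of the modules over an algebra in $\mathscr C$; see [Ost03; EGNO15; DSPS19]. Stroiński and Zorman extended this beyond the finite and rigid settings.

**Theorem A** ([SZ24], [Zor26, Theorem 8.48]). *Let $\mathscr C$ be an abelian monoidal category and $\mathscr M$ an abelian $\mathscr C$-module category, both with enough projectives. Suppose that $\ell\in\mathscr M$ has the following properties:*

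- *the functor $-\triangleright\ell$ has a right adjoint $\lfloor\ell,-\rfloor$;*
- *the projectives of $\mathscr M$ are precisely the summands of the objects $P\triangleright\ell$, for $P\in\mathscr C$ projective.*

*Then $\mathscr M\simeq\mathscr C^T$ for the lax module monad $T=\lfloor\ell,-\triangleright\ell\rfloor$.*

Its dual yields a coalgebra in $\mathsf{Ind}(\mathscr C)$ when $\mathscr C$ is a multitensor category and $\mathsf{Ind}(\mathscr M)$ has a suitable cogenerator [Zor26, Theorems 8.50 and 8.59]. Related results also assume such data. A progenerator is assumed in [BZBJ18, Theorem 4.6], and an exact module functor to $\mathscr C$ in [CL26, Section 7]. The generator is known to exist for finite module categories over finite pre-tensor categories [DS26, Lemma 2.14]. In general it does not: representations of a Borel subgroup of $\mathrm{SL}_2$ have neither a generator nor a cogenerator of the required kind, see Example 5.3.

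We show that over a multitensor category, *every* locally finite module category with exact action is the category of *all* finite length modules over an algebra in $\mathsf{Ind}(\mathscr C)$. Categories of this form are studied, for commutative algebras, in [SY26].

### 1.1 Summary

*Section 2: Preliminaries.* We recall monadic reconstruction and introduce definable subobjects. These are an equivariant form of the pp-definable subgroups of the model theory of modules [Pre09].

*Sections 3 and 4: Generic morphisms and the construction of a generator.* We enlarge $\mathscr M$ to a category that has a generator. The difficulty is to avoid creating new simple objects. To this end we adjoin morphisms generically, by transfinite induction, and bound the number of generators of the maximal filters that arise.

Cozzens' rings with a single simple module [Coz70] are a prototype for the result. Preserving irreducible representations along a transfinite chain is an idea used in [AW04], and our leading term argument is in the spirit of [Ber74]. Unlike [AW04], we use no axioms beyond ZFC.

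*Section 5: Reconstruction in the rigid case.* A *length category* is an essentially small abelian category whose objects have finite length. Our main result is the following.

**Theorem 5.1.** *Let $\mathscr C$ be a rigid monoidal length category, for example a multitensor category. Let $\mathscr M$ be a length category with an exact $\mathscr C$-action. Then there is an algebra $A$ in $\mathsf{Ind}(\mathscr C)$ such that $\mathscr M$ is equivalent, as a $\mathscr C$-module category, to the category of all right $A$-modules of finite length in $\mathsf{Ind}(\mathscr C)$. All of these modules are finitely presented.*

The conditions on $\mathscr M$ are clearly necessary. We have not found the statement in the literature even for $\mathscr C=\mathsf{vect}$.

*Section 6: The non-rigid case.* One might hope to drop rigidity by using lax module monads in place of algebras. Theorem 6.1 shows that this fails, already for a semisimple $\mathscr C$ with two simple objects. An embedding, however, always exists.

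**Theorem 6.2.** *Let $\mathscr C$ be an essentially small abelian monoidal category and $\mathscr M$ an essentially small abelian $\mathscr C$-module category, with exact tensor product and action. There is an exact cocontinuous lax module monad $T$ on $\mathsf{Ind}(\mathscr C)$ and a fully faithful exact strong $\mathscr C$-module functor $\mathscr M\to\mathsf{Ind}(\mathscr C)^T$.*

## 2 Preliminaries

**Hypothesis 2.1.** Categories and functors are linear over an arbitrary field $\Bbbk$. A tensor product or action is called *exact* if it is exact in each variable. Module functors are strong unless stated otherwise.

### 2.1 Completions

Let $\mathscr B$ be an essentially small abelian category. Then $\mathsf{Ind}(\mathscr B)$ is the Grothendieck category of left exact presheaves on $\mathscr B$. Its finitely presented objects form $\mathscr B$, which is closed under kernels, cokernels, and extensions; see [KS06, Section 8.6]. Dually, $\mathsf{Pro}(\mathscr B)$ has products and enough projectives. Exact actions extend to exact actions on both completions.

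If $\mathscr B$ is a length category, it consists of the finite length objects of $\mathsf{Ind}(\mathscr B)$. Every ind-object is then the directed union of its finite length subobjects, and filtered colimits of injectives are injective [Gab62, Chapter II].

We manipulate subobjects using elements, as the embedding theorem allows. For a length category $\mathscr B$, a faithful exact functor to abelian groups extends to one on $\mathsf{Ind}(\mathscr B)$ that preserves direct sums. Hence an element of a direct sum has finitely many non-zero components.

### 2.2 Monadic reconstruction

The Eilenberg–Moore category of a right exact lax module monad carries the module structure extended from the Kleisli category [Zor26, Theorems 8.9, 8.25, and 8.26]. We need the following variant of Theorem A and [BZBJ18, Theorem 4.6].

**Proposition 2.2.** *Let $\mathscr C$ be essentially small abelian monoidal, with exact tensor product. Let $\mathsf{Ind}(\mathscr C)$ act on a Grothendieck category $\mathscr G$, cocontinuously in each variable. Suppose that the objects $X\triangleright\ell$, for $X\in\mathscr C$, are finitely presented, projective, and generate $\mathscr G$.*

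*Then $T=\lfloor\ell,-\triangleright\ell\rfloor$ is a cocontinuous lax module monad, and $\mathscr G\simeq\mathsf{Ind}(\mathscr C)^T$ as module categories. If $\mathscr C$ is rigid, then $T\cong-\otimes A$ for the algebra $A=\lfloor\ell,\ell\rfloor$.*

*Proof.* The right adjoint $\lfloor\ell,-\rfloor$ exists by the adjoint functor theorem, and $\mathrm{Hom}(X,\lfloor\ell,-\rfloor)\cong\mathscr G(X\triangleright\ell,-)$. It is therefore exact, faithful, and preserves filtered colimits. By Beck's theorem it is monadic.

The adjunction is one of lax module functors, and the comparison functor from the Kleisli category is a module functor [Zor26, Propositions 5.32 and 5.35]. Hence the action on $\mathscr G$ is the extended one.

If $\mathscr C$ is rigid, the maps $X\otimes\lfloor\ell,g\rfloor\to\lfloor\ell,X\triangleright g\rfloor$ are invertible for $X\in\mathscr C$ [DSPS19, Lemma 2.10]. By cocontinuity they are invertible for all $X\in\mathsf{Ind}(\mathscr C)$. □

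### 2.3 Definable subobjects

Let $\mathscr D$ be a small abelian monoidal category acting exactly on an abelian category $\mathscr A$, and let $I\in\mathscr A$. For $X'\subseteq X$ we regard $X'\triangleright I$ as a subobject of $X\triangleright I$. In particular, subobjects of a direct summand are regarded as subobjects of the sum.

**Definition 2.3.** A *system* $\mathfrak D$ on $I$ assigns to each $X\in\mathscr D$ a set $\mathfrak D(X)$ of subobjects of $X\triangleright I$, called *definable*. These sets contain $0$ and are closed under

- finite intersections;
- images and preimages along $f\triangleright I$, for morphisms $f$ of $\mathscr D$;
- the operations $V\triangleright-\colon\mathfrak D(X)\to\mathfrak D(V\otimes X)$.

Direct sums and sums of definable subobjects are then definable, as are the subobjects $X'\triangleright I$.

A *definable pair* is an inclusion $R_0\subseteq R_1$ in some $\mathfrak D(X)$. A morphism $R_1/R_0\to S_1/S_0$ is *definable* if the preimage of its graph in $R_1\oplus S_1$ is definable.

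**Lemma 2.4.** *Definable pairs and definable morphisms form a small abelian category $\mathscr P(\mathfrak D)$ with an exact $\mathscr D$-action. The functor $\mathscr P(\mathfrak D)\to\mathscr A$ is a faithful exact module functor. The subobjects of $R_1/R_0$ are the $R/R_0$ with $R$ definable.*

*Proof.* Identities, linear combinations, composites, kernels, and images are described by the operations of Definition 2.3. So are the morphisms induced on kernels and cokernels. The inverse of a definable isomorphism has the transposed graph. Hence $\mathscr P(\mathfrak D)$ is abelian, with kernels and cokernels computed in $\mathscr A$.

The functors $V\triangleright-$ preserve definability. Every morphism of $\mathscr D$, including the coherence isomorphisms, induces definable morphisms. This gives the action. □

## 3 Generic morphisms

The goal of this section is Theorem 3.7: however many generic morphisms are adjoined, maximal filters of definable subobjects have bases of bounded size.

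**Hypothesis 3.1.** We keep the setting of Section 2.3, and assume that $\mathscr D$ is a length category with exact tensor product. Let $\mu$ be an infinite cardinal bounding the number of morphisms of $\mathscr D$.

### 3.1 Cells

**Definition 3.2.** A *cell* $c$ consists of an object $Y\in\mathscr D$ and subobjects
$$\Gamma\subseteq\Delta\subseteq E\triangleright I=(Y\triangleright I)\oplus I,\qquad E:=Y\oplus 1,$$
such that $\Delta$ is the graph of a morphism $Y\triangleright I\to I$.

Let $\mathfrak D$ be a system containing $\Gamma$. Write $\mathfrak D\langle c\rangle$ for the system generated by $\mathfrak D$ and $\Delta$. For $R\in\mathfrak D(X\oplus(V\otimes E))$, set
$$R^c:=\{\,x\in X\triangleright I\mid (x,e)\in R\text{ for some }e\in V\triangleright\Delta\,\}.$$
We view $V\triangleright I$ as the last summand of $(V\otimes E)\triangleright I$. We call $R$ *reduced* if $V\triangleright\Gamma\subseteq R$, and $V'\triangleright I\not\subseteq R$ for every non-zero $V'\subseteq V$.

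**Lemma 3.3.** *Every member of $\mathfrak D\langle c\rangle$ has the form $R^c$ with $V\triangleright\Gamma\subseteq R$. Any such presentation in which $V$ has minimal length is reduced.*

*Proof.* The subobjects $R^c$ are closed under images and preimages, and $U\triangleright R^c=(U\triangleright R)^c$ by exactness. The intersection $R_1^c\cap R_2^c$ is presented, with $V=V_1\oplus V_2$, by
$$\{(x,e_1,e_2)\mid(x,e_1)\in R_1,\ (x,e_2)\in R_2\}.$$
So the $R^c$ form a system. Taking $V=0$ shows that it contains $\mathfrak D$. Taking $V=1$ and $R$ the diagonal shows that it contains $\Delta$. Adding $V\triangleright\Gamma$ to $R$ does not change $R^c$.

Suppose that $V'\triangleright I\subseteq R$. Since $E\triangleright I=\Delta\oplus I$, the preimage of $(V/V')\triangleright\Delta$ in $(V\otimes E)\triangleright I$ is $V\triangleright\Delta+V'\triangleright I$. Hence the image of $R$ along $V\to V/V'$ presents the same subobject. Minimality forces $V'=0$. □

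**Definition 3.4.** The cell $c$ is *generic over* $\mathfrak D$ if $\Gamma\in\mathfrak D(E)$ and every reduced $R\in\mathfrak D(X\oplus(V\otimes E))$ satisfies:

- **(G1)** $R\cap(V\triangleright\Delta)=V\triangleright\Gamma$;
- **(G2)** if $X'\subseteq X$ and $X'\triangleright I\subseteq R^c$, then $X'\triangleright I\subseteq R$.

Genericity passes to subsystems containing $\Gamma$. It also allows us to reorder cells.

**Lemma 3.5.** *Let $c$ and $d$ be cells with $\Gamma_c$ and $\Gamma_d$ in $\mathfrak D$. If $c$ is generic over $\mathfrak D$ and $d$ is generic over $\mathfrak D\langle c\rangle$, then $c$ is generic over $\mathfrak D\langle d\rangle$.*

*Proof.* Let $R\in\mathfrak D\langle d\rangle(X\oplus(V\otimes E_c))$ be reduced for $c$. Write $R=S^d$ with
$$S\in\mathfrak D\big(X\oplus(V\otimes E_c)\oplus(U\otimes E_d)\big)$$
and $U$ of minimal length. Adding $V\triangleright\Gamma_c$ and $U\triangleright\Gamma_d$ to $S$ does not change $S^d$, so we may assume that $S$ contains both.

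Then $S$ is reduced for $d$ by Lemma 3.3. It is reduced for $c$, since $V'\triangleright I\subseteq S$ implies $V'\triangleright I\subseteq R$. By (G2) for $c$, the subobject $S^c\in\mathfrak D\langle c\rangle$ is reduced for $d$ as well.

For (G1), let $e\in R\cap(V\triangleright\Delta_c)$. Choose $e'\in U\triangleright\Delta_d$ with $(0,e,e')\in S$. Then $(0,e')\in S^c$, so $e'\in U\triangleright\Gamma_d$ by (G1) for $d$. Hence $(0,e,0)\in S$, and (G1) for $c$ gives $e\in V\triangleright\Gamma_c$.

For (G2), suppose that $X'\triangleright I\subseteq R^c=(S^c)^d$. Applying (G2) first for $d$ and then for $c$ gives $X'\triangleright I\subseteq S$. Thus $X'\triangleright I\subseteq R$. □

### 3.2 Maximal filters

A *filter* of $\mathfrak D$ is a non-empty set of non-zero members of $\mathfrak D(1)$ that is upward closed and closed under finite intersections. A filter $\mathfrak p$ is maximal if and only if every member of $\mathfrak D(1)\setminus\mathfrak p$ has zero intersection with some member of $\mathfrak p$.

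**Lemma 3.6.** *Let $c$ be generic over $\mathfrak D$, and let $\mathfrak p$ be a maximal filter of $\mathfrak D$ without a least element. Then $\mathfrak p$ is a base of a maximal filter of $\mathfrak D\langle c\rangle$.*

*Proof.* Let $R\in\mathfrak D(1\oplus(V\otimes E))$ be reduced. For $Z\in\mathfrak p$, let
$$R_Z:=\{\,e\mid(x,e)\in R\text{ for some }x\in Z\,\}\in\mathfrak D(V\otimes E).$$
Let $V_Z\subseteq V$ be the largest subobject with $V_Z\triangleright I\subseteq R_Z$. Choose $Z_0\in\mathfrak p$ such that $V':=V_{Z_0}$ has minimal length. As $\mathfrak p$ is directed, $V'\subseteq V_Z$ for all $Z\in\mathfrak p$.

Suppose that $V'\neq0$. Consider the definable subobjects
$$T_0:=\{x\mid(x,0)\in R\}\quad\subseteq\quad T_1:=\{x\mid(x,z)\in R\text{ for some }z\in V'\triangleright I\}.$$
For each $Z\in\mathfrak p$, every $z\in V'\triangleright I$ is related by $R$ to an element of $Z$. Therefore
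$$T_1=T_0+(Z\cap T_1)\qquad\text{for all }Z\in\mathfrak p.\tag{3.1}$$
Moreover $T_0\ne T_1$, since otherwise $V'\triangleright I\subseteq R$.

By (3.1) and maximality, $T_1\in\mathfrak p$ and $T_0\notin\mathfrak p$. So there is a $Z_1\in\mathfrak p$ with $Z_1\subseteq T_1$ and $Z_1\cap T_0=0$. By (3.1), every $Z\in\mathfrak p$ contained in $Z_1$ is a complement of $T_0$ in $T_1$, and hence equals $Z_1$. Thus $Z_1$ is a least element of $\mathfrak p$, a contradiction.

It follows that $V'=0$, so $R_{Z_0}$ is reduced. Let $x\in Z_0\cap R^c$, and choose $e\in V\triangleright\Delta$ with $(x,e)\in R$. By (G1) for $R_{Z_0}$ we have $e\in V\triangleright\Gamma$, so $(x,0)\in R$. Hence $Z_0\cap R^c=Z_0\cap R$ belongs to $\mathfrak D(1)$.

By maximality of $\mathfrak p$, the subobject $R^c$ either contains a member of $\mathfrak p$ or has zero intersection with one. Lemma 3.3 now gives the claim. □

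**Theorem 3.7.** *Let $(c_\xi)_{\xi<\lambda}$ be cells indexed by an ordinal. For $\Sigma\subseteq\lambda$, let $\mathfrak D_\Sigma$ be the system generated by the $\Delta_\xi$ with $\xi\in\Sigma$; we identify an ordinal with the set of its predecessors. If every $c_\xi$ is generic over $\mathfrak D_\xi$, then every maximal filter of $\mathfrak D_\lambda$ has a base of cardinality at most $\mu$.*

*Proof.* Choose finite sets $s(\xi)\subseteq\xi$ such that $\Gamma_\xi$ belongs to $\mathfrak D_{s(\xi)}$. Call $\Sigma$ *closed* if $s(\xi)\subseteq\Sigma$ for all $\xi\in\Sigma$. By induction on ordinals, every finite set has a finite closure.

*Claim.* If $\Sigma$ is closed, $\xi\notin\Sigma$, and $s(\xi)\subseteq\Sigma$, then $c_\xi$ is generic over $\mathfrak D_\Sigma$.

A definable subobject involves finitely many cells, so we may assume that $\Sigma$ is finite and induct on its size. If $\Sigma\subseteq\xi$, the claim holds by assumption. Otherwise let $\zeta:=\max\Sigma>\xi$ and $\Sigma':=\Sigma\setminus\{\zeta\}$. The set $\Sigma'$ is closed and contains $s(\xi)$ and $s(\zeta)$. By induction, $c_\xi$ is generic over $\mathfrak D_{\Sigma'}$. Since $\Sigma'\cup\{\xi\}\subseteq\zeta$, the cell $c_\zeta$ is generic over $\mathfrak D_{\Sigma'}\langle c_\xi\rangle$. Lemma 3.5 proves the claim.

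Now let $\mathfrak p$ be a maximal filter of $\mathfrak D_\lambda$. We may assume that it has no least element. For each $R\in\mathfrak D_\lambda(1)$ choose $Z_R\in\mathfrak p$, such that $Z_R\subsetneq R$ if $R\in\mathfrak p$, and $Z_R\cap R=0$ otherwise.

The system $\mathfrak D_\Sigma$ has at most $\mu+|\Sigma|$ members. Closing off in countably many steps, we find a closed $\Sigma$ of cardinality at most $\mu$ such that $\mathfrak D_\Sigma(1)$ is stable under $R\mapsto Z_R$. Then $\mathfrak q:=\mathfrak p\cap\mathfrak D_\Sigma(1)$ is a maximal filter of $\mathfrak D_\Sigma$ without a least element.

By induction on $\beta\le\lambda$, the set $\mathfrak q$ is a base of a maximal filter of $\mathfrak D_{\Sigma\cup\beta}$. Limit steps are immediate. At a successor step, either $\beta\in\Sigma$ and nothing changes, or the claim and Lemma 3.6 apply to $c_\beta$ and the closed set $\Sigma\cup\beta$. For $\beta=\lambda$ this maximal filter is contained in $\mathfrak p$, and so equals it. □

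## 4 Constructing a generator

It is more convenient to work with subobjects than with quotients. We therefore construct an injective cogenerator here, and pass to opposite categories in Section 5.

**Hypothesis 4.1.** Let $\mathscr D$ be a small rigid monoidal length category acting exactly on a length category $\mathscr N$. Set $\mathscr L:=\mathsf{Ind}(\mathscr N)$. Fix an injective $Q\in\mathscr L$ into which every object of $\mathscr N$ embeds, and a cardinal $\mu$ as in Hypothesis 3.1.

If $X\triangleright Q=0$, then $X$ acts as zero on $\mathscr N$, and hence on $\mathscr L$.

The Serre quotient $\overline{\mathscr L}:=\mathscr L/\mathscr N$ inherits an exact action. For subobjects $R$ and $S$ of an object of $\mathscr L$, write $R\lesssim S$ if $R/(R\cap S)$ has finite length. Equivalently, $R\subseteq S$ in $\overline{\mathscr L}$.

### 4.1 Structures and their extensions

A *language* is a set of symbols, each with an *arity* $X\in\mathscr D$. *Formulas* are the formal expressions built from the symbols and $0$ by the operations of Definition 2.3. A *structure* in a module category is an object $J$ together with a subobject of $X\triangleright J$ for each symbol of arity $X$.

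Each formula $\varphi$ then has a value $\varphi(J)$, and these values form a system on $J$. Evaluation commutes with exact module functors. In $\mathscr L$ it also commutes with direct sums and directed unions of structures.

A *constant* is a symbol whose value has finite length. Replacing constants by $0$ shrinks the value of a formula to a subobject of finite colength. Indeed, all operations are monotone and commute with $\mathscr L\to\overline{\mathscr L}$.

**Definition 4.2.** Let $I\subseteq I'$ be structures in $\mathscr L$, where the language of $I'$ contains that of $I$. Call the formulas of $I$ *old*. We say that $I'$ *extends* $I$, and write $I\preceq I'$, if the following hold.

- **(E1)** For old $\varphi,\psi$ of arity $X$, we have $\varphi(I')\cap(X\triangleright I)=\varphi(I)$. If $\varphi(I)\lesssim\psi(I)$, then the resulting monomorphism
$$\varphi(I)/(\varphi\cap\psi)(I)\longrightarrow\varphi(I')/(\varphi\cap\psi)(I')$$
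is invertible.
- **(E2)** For every formula $\chi$ of $I'$, of arity $X$, there is an old $\psi$ with $\psi(I')\subseteq\chi(I')$ and $\psi(I)=\chi(I')\cap(X\triangleright I)$.

By (E1), a relation $\subseteq$ or $\lesssim$ between old formulas holds in $I$ if and only if it holds in $I'$.

**Lemma 4.3.** *The relation $\preceq$ is transitive, and the union of a chain of extensions extends each member of the chain.*

*Proof.* Condition (E1) is transitive, and it passes to unions because filtered colimits are exact. For transitivity of (E2), apply it twice. For a union, apply (E2) at a stage whose language contains $\chi$. In both cases the required inclusion persists by (E1). □

**Definition 4.4.** Let $I_0:=Q^{\oplus\mathbb N}$, with one constant for each finite length subobject of each $X\triangleright I_0$, and no other symbols. A structure $I$ is *admissible* if it extends $I_0$, is injective in $\mathscr L$, and all finite length subobjects of all $X\triangleright I$ are definable.

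Unions of chains of admissible extensions are admissible.

**Lemma 4.5.** *Let $I$ be admissible. A definable subobject of finite colength in $X\triangleright I$ is equal to $X\triangleright I$.*

*Proof.* By (E1) and (E2), we may assume that $I=I_0$. Replace all constants by $0$. By exactness of the action, this gives a subobject $X'\triangleright I_0$ of the given one, still of finite colength. Then $(X/X')\triangleright I_0=((X/X')\triangleright Q)^{\oplus\mathbb N}$ has finite length, and so vanishes. □

### 4.2 Attaching a cell

We first construct a structure that sees $I$ only up to finite length.

**Lemma 4.6.** *Let $I$ be admissible. There are a structure $H$ in $\mathsf{Ind}(\mathscr D)$ for the same language, and a morphism $\eta\colon1\to H$, with the following properties.*

*(i) If $\varphi(I)\lesssim\psi(I)$, then $\varphi(H)\subseteq\psi(H)$.*

*(ii) If $\varphi$ has arity $V$, then the preimage $V'\subseteq V$ of $\varphi(H)$ under $V\otimes\eta$ satisfies $V'\triangleright I\subseteq\varphi(I)$.*

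*(iii) Let $\mathfrak b$ be a non-empty set of formulas of arity $1$, whose values in $I$ have infinite length and are downward directed under $\lesssim$. Then $\bigcap_{\varphi\in\mathfrak b}\big(\varphi(H)\triangleright Q\big)\neq0$.*

*Proof.* Let $\mathscr P$ be the category of definable pairs of $I$, viewed as a structure in $\overline{\mathscr L}$. A set $\mathfrak b$ as in (iii) defines a subobject $Z_{\mathfrak b}=\varprojlim_{\varphi\in\mathfrak b}\varphi(I)$ of $I$ in $\mathsf{Pro}(\mathscr P)$. It is non-zero because no transition map vanishes. Choose a projective pro-object $P$ with an epimorphism
$$P\twoheadrightarrow I\times\prod_{\mathfrak b}Z_{\mathfrak b}.$$

Define $\lfloor P,-\rfloor\colon\mathscr P\to\mathsf{Ind}(\mathscr D)$ by $\mathrm{Hom}(X,\lfloor P,d\rfloor)=\mathrm{Hom}(X\triangleright P,d)$. By rigidity each $X\triangleright P$ is projective, so this functor is exact. Its canonical lax module structure is invertible, also by rigidity. Let $H$ be the image of the structure $I$ under this functor. Then $\varphi(H)=\lfloor P,\varphi(I)\rfloor$, which proves (i).

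Let $\eta$ correspond to the epimorphism $P\to I$. For $V'$ as in (ii), the composite
$$V'\triangleright P\twoheadrightarrow V'\triangleright I\longrightarrow(V\triangleright I)/\varphi(I)$$
vanishes in $\mathsf{Pro}(\mathscr P)$. Hence $V'\triangleright I\lesssim\varphi(I)$, and Lemma 4.5 gives (ii).

The composite $P\to Z_{\mathfrak b}\to I$ corresponds to a non-zero morphism $1\to H$. Its image $U\in\mathscr D$ lies in $\varphi(H)$ for all $\varphi\in\mathfrak b$. If $U\triangleright Q=0$, then $U$ acts as zero on $\mathscr L$, and hence on $\mathsf{Pro}(\mathscr P)$. This would give $\mathrm{Hom}(U,H)=\mathrm{Hom}(U\triangleright P,I)=0$, which is absurd. So $U\triangleright Q\ne0$, proving (iii). □

For $Q'\in\mathscr L$, the object $H\triangleright Q'$ is a structure with $\varphi(H\triangleright Q')=\varphi(H)\triangleright Q'$. If $Q'$ is injective, then so is each $X\triangleright Q'$ for $X\in\mathscr D$, by rigidity. Hence the filtered colimit $H\triangleright Q'$ is injective.

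**Proposition 4.7.** *Let $I$ be admissible, and let $\gamma$ be a formula of arity $E=Y\oplus1$ with $\gamma(I)\cap I=0$. There is an admissible extension $I'$, whose new symbols are constants and one symbol $\delta$ of arity $E$, with the following properties.*

*(i) The value $\delta(I')$ contains $\gamma(I')$ and is the graph of a morphism $a\colon Y\triangleright I'\to I'$. If $\gamma(I)\subseteq Y\triangleright I$, then $\ker a=\gamma(I')$.*

*(ii) Let $\varphi$ be an old formula of arity $X\oplus(V\otimes E)$ such that $\varphi(I)$ is reduced with respect to $\gamma(I)$. If $x\in X\triangleright I$ and $e\in V\triangleright\delta(I')$ satisfy $(x,e)\in\varphi(I')$, then $e\in V\triangleright\gamma(I')$.*

*(iii) As a structure for the old language, $I'$ has $H\triangleright Q$ as a direct summand, where $H$ is as in Lemma 4.6.*

*Proof.* We define injective structures $J_n$ for the old language, starting from $J_0:=I\oplus(H\triangleright Q)$.

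Suppose that $J_n$ is given. By Lemma 4.6(i) we have $\gamma(J_n)\cap J_n=0$. So $\gamma(J_n)$ is the graph of a morphism from a subobject $K_n\subseteq Y\triangleright J_n$ to $J_n$. Extend this morphism to $g_n\colon Y\triangleright J_n\to J_n$. Embed $(Y\triangleright J_n)/K_n$ into an injective $Q_n$, put $J_{n+1}:=H\triangleright Q_n$, and define
$$\theta_n\colon Y\triangleright J_n\longrightarrow Q_n\xrightarrow{\ \eta\triangleright Q_n\ }J_{n+1}.$$

Set $I':=\bigoplus_nJ_n$, and let $a$ restrict to $g_n+\theta_n$ on $Y\triangleright J_n$. Interpret $\delta$ as the graph of $a$, and add a constant for each finite length subobject of each $X\triangleright I'$. Then $I'$ is injective, (iii) holds, and (E1) follows from Lemma 4.6(i).

*Proof of (i).* Since $\theta_n$ vanishes on $K_n$, we have $\gamma(I')\subseteq\delta(I')$. Lemma 4.6(ii), applied to the formula $0$, shows that $\ker\eta$ acts as zero. Hence $\ker\theta_n=K_n$.

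Suppose that $\gamma(I)\subseteq Y\triangleright I$. Then $g_n$ vanishes on $K_n=\gamma(J_n)$. Let $y=(y_n)$ lie outside $\gamma(I')$, and let $n$ be maximal with $y_n\notin K_n$. The component of $ay$ in $J_{n+1}$ is $\theta_ny_n\ne0$. Thus $\ker a=\gamma(I')$.

*Proof of (ii).* Write $e=(y,(V\triangleright a)y)$. Suppose that $e\notin V\triangleright\gamma(I')$, and let $n$ be maximal with $y_n\notin V\triangleright K_n$. The component of $(x,e)$ in degree $n+1$ is
$$\big(0,\ y_{n+1},\ (V\triangleright g_{n+1})y_{n+1}+(V\triangleright\theta_n)y_n\big)\in\varphi(J_{n+1}).$$
By maximality of $n$, the element $(y_{n+1},(V\triangleright g_{n+1})y_{n+1})$ lies in $V\triangleright\gamma(J_{n+1})\subseteq\varphi(J_{n+1})$. Subtracting it gives
$$(V\triangleright\theta_n)y_n\in\psi(J_{n+1}),$$
where $\psi$ is the preimage of $\varphi$ along the inclusion of the last summand $V$.

Since $\varphi(I)$ is reduced, Lemma 4.6(ii) shows that $V\to(V\otimes H)/\psi(H)$ is monic. Acting on $Q_n$, we see that $V\triangleright Q_n\to(V\triangleright J_{n+1})/\psi(J_{n+1})$ is monic. Hence $y_n\in V\triangleright K_n$, a contradiction.

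*Proof of (E2).* Let $c$ be the cell $\gamma(I')\subseteq\delta(I')$. For $\varphi$ as in (ii), we have just shown that
$$\varphi(I')^c\cap(X\triangleright I)=\varphi(I)\cap(X\triangleright I).\tag{4.1}$$
If $\chi$ contains no new constants, then Lemma 3.3 and (E1) give $\chi(I')=\varphi(I')^c$ for such a $\varphi$. By (4.1), the preimage of $\varphi$ along the inclusion of $X$ is the required old formula.

For general $\chi$, replace the new constants by $0$, and let $\psi$ be the old formula obtained in this way. Then $\psi(I)$ has finite colength in $\chi(I')\cap(X\triangleright I)$. The latter therefore equals $\psi(I)+m$ for some $m\subseteq X\triangleright I$ of finite length. As $I$ is admissible, $m$ is the value of an old formula. By (E1), that formula has the same value in $I'$. Adding it to $\psi$ proves (E2). □

### 4.3 The transfinite construction

**Theorem 4.8.** *There are an object $I\in\mathscr L$ and a system on $I$ with the following properties.*

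*(a) Every object of $\mathscr N$ embeds into $I$, and all finite length subobjects of all $X\triangleright I$ are definable.*

*(b) Every definable morphism from a definable subobject of $Y\triangleright I$ to $I$ extends to a definable morphism on $Y\triangleright I$. Every definable subobject of $Y\triangleright I$ is the kernel of a definable morphism to $I$.*

*(c) Every downward directed family of non-zero definable subobjects of $I$ has non-zero intersection.*

*Proof.* Starting from $I_0$, we build a chain of admissible structures in $\mu^+$ rounds, taking unions at limit stages. At the start of a round, well-order all formulas $\gamma$ of the current language to which Proposition 4.7 applies. During the round, apply the proposition to each of them in turn.

This produces a chain $(I_\xi)_{\xi\le\lambda}$, where $\lambda$ has cofinality $\mu^+$. Write $\gamma_\xi$ and $\delta_\xi$ for the formula and the symbol used in passing from $I_\xi$ to $I_{\xi+1}$. Put $I:=I_\lambda$, with the system of all values of formulas. Property (a) holds by admissibility. Every formula is available from some round onwards, so (b) follows from Proposition 4.7(i) and (E1).

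To prove (c), consider the cells $c_\xi$ in $\overline{\mathscr L}$ given by $\gamma_\xi(I)\subseteq\delta_\xi(I)$. Constants vanish in $\overline{\mathscr L}$. Hence the system $\mathfrak D_\xi$ of Theorem 3.7 consists of the images of the $\varphi(I)$, for $\varphi$ in the language of $I_\xi$.

We check that $c_\xi$ is generic over $\mathfrak D_\xi$. Represent a reduced member of $\mathfrak D_\xi$ by a formula $\varphi$, and replace $\varphi$ by $\varphi+V\triangleright\gamma_\xi$. Then $\varphi(I_\xi)$ is reduced, by (E1). Proposition 4.7(ii) with $x=0$ gives (G1) in $I_{\xi+1}$, and this persists in $I$. For (G2), suppose that $X'\triangleright I\lesssim\varphi(I)^{c_\xi}$. Intersecting with $X\triangleright I_\xi$ and using (E1) and (4.1) gives $X'\triangleright I_\xi\lesssim\varphi(I_\xi)$. This also persists in $I$. So Theorem 3.7 applies.

Now take a family as in (c). If one member has finite length, the family has a least member, and we are done. Otherwise its image in $\overline{\mathscr L}$ lies in a maximal filter of $\mathfrak D_\lambda$. By Theorem 3.7, this filter has a base represented by a set $\mathfrak b$ of at most $\mu$ formulas. Since $\lambda$ has cofinality $\mu^+$, they all belong to the language of one $I_\alpha$ with $\alpha<\lambda$.

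Let $H$ be the structure used to construct $I_{\alpha+1}$. By (E1), Lemma 4.6(iii) applies to $I_\alpha$ and $\mathfrak b$. It gives a non-zero subobject
$$Z:=\bigcap_{\varphi\in\mathfrak b}\big(\varphi(H)\triangleright Q\big)\subseteq I_{\alpha+1}.$$
Let $\chi(I)$ be a member of the family, and choose $\varphi\in\mathfrak b$ with $\varphi(I)\lesssim\chi(I)$. Apply (E2) to $I_\alpha\preceq I$ and $\chi$ to obtain a formula $\psi$ of $I_\alpha$. Intersecting with $I_\alpha$ gives $\varphi(I_\alpha)\lesssim\psi(I_\alpha)$. By Lemma 4.6(i),
$$Z\subseteq\psi(H)\triangleright Q\subseteq\psi(I)\subseteq\chi(I).$$
Hence $Z$ lies in every member of the family. □

## 5 Reconstruction in the rigid case

We now turn the object of Theorem 4.8 into an algebra.

**Theorem 5.1.** *Let $\mathscr C$ be a rigid monoidal length category, and let $\mathscr M$ be a length category with an exact $\mathscr C$-action. Then there is an algebra $A$ in $\mathsf{Ind}(\mathscr C)$ such that $\mathscr M$ is equivalent, as a $\mathscr C$-module category, to the category of all right $A$-modules of finite length in $\mathsf{Ind}(\mathscr C)$. All of these modules are finitely presented.*

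*Proof.* We may assume that $\mathscr C$ is small. Apply Theorem 4.8 to $\mathscr D:=\mathscr C^{\mathrm{op}}$ and $\mathscr N:=\mathscr M^{\mathrm{op}}$. Let $\mathscr P$ be the resulting category of definable pairs in $\mathscr L$.

*The pairs of finite length.* Let $\mathscr P_0\subseteq\mathscr P$ be the Serre subcategory of pairs whose quotient has finite length in $\mathscr L$. The module functor $\mathscr P_0\to\mathscr N$ is faithful, and it is essentially surjective by (a).

It is also full. Given a morphism $R_1/R_0\to S_1/S_0$ in $\mathscr N$, the preimage of its graph contains $R_0\oplus S_0$ with finite colength. It is therefore the sum of $R_0\oplus S_0$ and a finite length subobject, and so is definable by (a). Thus $\mathscr P_0\simeq\mathscr N$.

*The algebra.* Let $R_0\subseteq R_1\subseteq Y\triangleright I$ be a definable pair. By (b), $R_0$ is the kernel of a definable morphism to $I$, so $R_1/R_0$ embeds into $I$ in $\mathscr P$. A definable morphism from a subobject $R/R_0$ to $I$ extends, by (b), to a definable morphism on $Y\triangleright I$ that vanishes on $R_0$. Hence $I$ is injective in $\mathscr P$.

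Put $\mathscr B:=\mathscr P^{\mathrm{op}}$, and write $\ell$ for $I$ as an object of $\mathscr B$. Then $\mathscr M$ is a Serre module subcategory of $\mathscr B$. The object $\ell$ is projective, and every object of $\mathscr B$ is a quotient of it. By rigidity, each $X\triangleright\ell$ is projective in $\mathscr B$, and hence in $\mathsf{Ind}(\mathscr B)$. Proposition 2.2 identifies $\mathsf{Ind}(\mathscr B)$ with the category of right modules over $A:=\lfloor\ell,\ell\rfloor$.

*The simple modules.* A non-zero subobject in $\mathsf{Ind}(\mathscr B)$ of an object of $\mathscr B$ contains a non-zero subobject belonging to $\mathscr B$. So simple objects of $\mathscr M$ remain simple in $\mathsf{Ind}(\mathscr B)$, and objects of $\mathscr M$ have finite length there.

Conversely, let $S\in\mathsf{Ind}(\mathscr B)$ be simple. Write $S=\ell/K$, where $K$ is the directed union of proper subobjects $K_i\subset\ell$ in $\mathscr B$. The quotients $\ell/K_i$ correspond to a downward directed family of non-zero definable subobjects of $I$. By (c), their intersection contains a simple object $m$, which is definable by (a).

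In $\mathscr B$, this is an epimorphism $\ell\to m$ that vanishes on every $K_i$. It induces an isomorphism $S\cong m\in\mathscr M$. Finally, $\mathscr M$ is closed under extensions in $\mathscr B$, and $\mathscr B$ is closed under extensions in $\mathsf{Ind}(\mathscr B)$. Hence every object of finite length lies in $\mathscr M\subseteq\mathscr B$. □

**Corollary 5.2.** *Every $\Bbbk$-linear length category is equivalent to the category of all finite length modules over a unital $\Bbbk$-algebra.*

For comodules over a coalgebra, the dual algebra does not in general have this property. For instance, the dual of the group-like coalgebra $\Bbbk^{\oplus\mathbb N}$ has an additional simple module for every non-principal ultrafilter on $\mathbb N$.

**Example 5.3.** Let $\Bbbk=\mathbb C$ and $\mathscr C=\mathrm{Rep}(\mathrm{SL}_2)$. Let $\mathscr M=\mathrm{Rep}(B)$ for a Borel subgroup $B$, with the action given by restriction. Theorem 5.1 applies to $\mathscr M$, whereas [Zor26, Theorems 8.48, 8.50, and 8.59] do not.

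Indeed, $1\in\mathscr C$ is projective and injective. The first two theorems would therefore require a non-zero projective or injective object of $\mathscr M$, and there is none.

The third would require a non-zero injective $\ell\in\mathsf{Ind}(\mathscr M)$ such that $-\triangleright\ell$ preserves products. Let $\chi\subseteq\ell$ be a character, and let $V_n$ be the simple representation of highest weight $n$. In $\mathsf{Ind}(\mathscr C)$ we have $\prod_nV_{2n}=\bigoplus_nV_{2n}$, so almost all of the spaces
$$\mathrm{Hom}(\chi,V_{2n}\triangleright\ell)\cong\mathrm{Hom}(V_{2n}^*\triangleright\chi,\ell)$$
would vanish. But all of them are non-zero, since $\ell$ is injective and $\chi$ is a composition factor of $V_{2n}^*\triangleright\chi$.

**Remark 5.4.** The algebra $A$ depends on many choices and is in general very large. We make no claim of uniqueness up to Morita equivalence.

## 6 The non-rigid case

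### 6.1 A counterexample

Let $\mathscr C$ be the category of finite-dimensional vector spaces graded by the monoid $\{e,s\}$ with $s^2=s$, as in [Zor26, Section 9.4]. Let $\mathscr M$ be the category of finite-dimensional modules over $\Lambda:=\Bbbk[x]/(x^2)$. We let the simple object of degree $s$ act by restriction along the idempotent algebra endomorphism $x\mapsto0$. This defines an exact action.

**Theorem 6.1.** *There is no lax module monad $T$ on $\mathsf{Ind}(\mathscr C)$ such that $\mathscr M$ is equivalent, as a module category, to a Serre module subcategory of $\mathsf{Ind}(\mathscr C)^T$. In particular, $\mathscr M$ is not the category of finite length modules over such a monad.*

*Proof.* Suppose that $T$ exists. As $\mathsf{Ind}(\mathscr C)$ is semisimple, $T$ is exact and free $T$-modules are projective. Let $\sigma$ be the action on $\mathsf{Ind}(\mathscr C)^T$ of the simple object of degree $s$. It preserves epimorphisms and free modules [Zor26, Lemmas 8.21 and 8.23].

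The module structure gives an isomorphism $\tau\colon\sigma\sigma\to\sigma$ with $\tau\circ\sigma\tau=\tau\circ\tau\sigma$. Hence $\sigma\tau=\tau\sigma$.

Choose a free module $q$ surjecting onto the simple $\Lambda$-module $\Bbbk$. Then $p:=\sigma q$ is projective and surjects onto $\sigma\Bbbk\cong\Bbbk$. Lift this surjection to $f\colon p\to\Lambda$. Its image lies in $\mathscr M$ and surjects onto $\Bbbk$, so $f$ is epic. The morphism $g:=\sigma f\circ\tau_q^{-1}\colon p\to\sigma\Lambda$ is then also epic, and
$$\sigma g=\sigma\sigma f\circ\tau_p^{-1}=\tau_\Lambda^{-1}\circ\sigma f.$$

Let $n\in\mathscr M$ be the image of $(f,g)\colon p\to\Lambda\oplus\sigma\Lambda$, with projections $f'$ and $g'$. Since $\sigma p\to\sigma n$ is epic, we have $\sigma g'=\tau_\Lambda^{-1}\circ\sigma f'$. On $\mathscr M$ the functor $\sigma$ is exact and faithful, so $\ker f'=\ker g'$. Both projections are epic, and hence $\Lambda\cong\sigma\Lambda\cong\Bbbk^2$. This is impossible, as $\Lambda$ is indecomposable. □

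### 6.2 An embedding theorem

The next proof adapts Freyd's treatment of the Freyd–Mitchell theorem [Fre64, Chapter 7] to lax module functors. For an embedding theorem for monoidal categories themselves, see [Hai02].

**Theorem 6.2.** *Let $\mathscr C$ be an essentially small abelian monoidal category and $\mathscr M$ an essentially small abelian $\mathscr C$-module category, with exact tensor product and action. There is an exact cocontinuous lax module monad $T$ on $\mathsf{Ind}(\mathscr C)$ and a fully faithful exact strong $\mathscr C$-module functor $\mathscr M\to\mathsf{Ind}(\mathscr C)^T$.*

*Proof.* Put $\mathscr D:=\mathscr C^{\mathrm{op}}$ and $\mathscr L:=\mathsf{Ind}(\mathscr M^{\mathrm{op}})$. Let $\mathscr T$ be the category of lax $\mathscr D$-module functors $\mathscr D\to\mathscr L$, each extended to $\mathsf{Ind}(\mathscr D)$ by filtered colimits. Limits and colimits in $\mathscr T$ are computed pointwise on $\mathscr D$.

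The category $\mathscr D$ acts on $\mathscr T$ by $X\triangleright F:=F(-\otimes X)$. The functor $\iota\colon n\mapsto-\triangleright n$ is left adjoint to evaluation at $1$. It is a fully faithful exact module functor $\mathscr L\to\mathscr T$.

*Injective functors are right exact.* Let $[X,-]$ be the right adjoint of $-\otimes X$ on $\mathsf{Ind}(\mathscr D)$. It preserves filtered colimits, and the adjunction is one of lax module functors. So $X\triangleright-$ has the exact left adjoint $F\mapsto F\circ[X,-]$, and therefore preserves injectives. Moreover,
$$\mathscr T([X,-]\triangleright n,F)\cong\mathscr L(n,FX).\tag{6.1}$$
Thus $\mathscr T$ has a set of generators and is a Grothendieck category. The contravariant functor $X\mapsto[X,-]\triangleright n$ sends cokernels to kernels. By (6.1), every injective object of $\mathscr T$ is a right exact functor.

*Injective hulls.* For $F\in\mathscr T$, let $tF(Z)$ be the union of the kernels of $FZ\to FZ'$, over all monomorphisms $Z\to Z'$ in $\mathscr D$. Pushouts of monomorphisms show that this union is directed and functorial in $Z$. It is stable under the lax structure because $Y\otimes-$ preserves monomorphisms. So $tF$ is a subobject of $F$, and it vanishes precisely when $F$ preserves monomorphisms.

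For $F\subseteq J$ we have $F\cap tJ=tF$. Hence, if $F$ preserves monomorphisms, so does its injective hull $J$, which is then an exact functor. If $F$ is left exact, the snake lemma shows that $J/F$ also preserves monomorphisms. For every $m\in\mathscr M$ we therefore obtain an exact sequence
$$0\to\iota m\to J_m^0\to J_m^1,\tag{6.2}$$
in which $J_m^0$ and $J_m^1$ are injective and exact. Let $J$ be the product of all of these functors, with $m$ running over a skeleton. It is injective and preserves monomorphisms, so it is exact.

*The monad.* Let $\mathscr J\subseteq\mathscr T$ be the full subcategory of summands of the objects $X\triangleright J$. The action of $\mathscr C$ on $\mathscr J^{\mathrm{op}}$ extends by colimits to $\mathscr G:=[\mathscr J,\mathsf{Vect}]$.

Acting with a short exact sequence of $\mathscr D$ on an object of $\mathscr J$ gives a short exact sequence of injectives, which splits. So $-\triangleright g$ is exact for representable $g$, and right exact for all $g\in\mathscr G$. The action thus extends to $\mathsf{Ind}(\mathscr C)$, cocontinuously in each variable.

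Proposition 2.2 applies to $\ell:=\mathscr T(J,-)$ and gives $\mathscr G\simeq\mathsf{Ind}(\mathscr C)^T$. The monad is exact because both $-\triangleright\ell$ and $\lfloor\ell,-\rfloor$ are.

*The embedding.* Define $U\colon\mathscr M\to\mathscr G$ by $Um:=\mathscr T(\iota m,-)|_{\mathscr J}$. Since $\mathscr J$ consists of injectives, $U$ is exact, and (6.2) presents $Um$ by representables. By the Yoneda lemma,
$$\mathscr G(Um,Um')\cong\ker\big(\mathscr T(\iota m',J^0_m)\to\mathscr T(\iota m',J^1_m)\big)\cong\mathscr M(m,m').$$

The action on morphisms gives a lax module structure $X\triangleright Um\to U(X\triangleright m)$. Applying $X\triangleright-$ to (6.2) exhibits both sides as the cokernel of the same morphism of representables. Hence this structure is invertible. □

**Remark 6.3.** Suppose that $\mathscr C$ consists of the finite-dimensional comodules over a bialgebra. By [Zor26, Theorem 9.2], the monad of Theorem 6.2 then comes from a Hopf trimodule algebra. Theorem 6.1 shows that even in this case the image of the embedding cannot always be made a Serre subcategory.

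## References

- [AW04] C. Akemann and N. Weaver. Consistency of a counterexample to Naimark's problem. *Proc. Natl. Acad. Sci. USA* 101 (2004).
- [Ber74] G. M. Bergman. Modules over coproducts of rings. *Trans. Amer. Math. Soc.* 200 (1974).
- [BZBJ18] D. Ben-Zvi, A. Brochier, and D. Jordan. Integrating quantum groups over surfaces. *J. Topol.* 11 (2018).
- [CL26] T. Creutzig and S. D. Lentner. Affine $\mathfrak{sl}_2$ at admissible levels and quantum $\mathfrak{sl}_{2|1}$. arXiv:2609.12895.
- [Coz70] J. H. Cozzens. Homological properties of the ring of differential polynomials. *Bull. Amer. Math. Soc.* 76 (1970).
- [DS26] T. D. Décoppet and M. Stroiński. Finite pre-tensor categories that are Morita equivalent to finite tensor categories. arXiv:2604.10753.
- [DSPS19] C. L. Douglas, C. Schommer-Pries, and N. Snyder. The balanced tensor product of module categories. *Kyoto J. Math.* 59 (2019).
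- [EGNO15] P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik. *Tensor Categories*. Amer. Math. Soc., 2015.
- [Fre64] P. Freyd. *Abelian Categories*. Harper & Row, 1964.
- [Gab62] P. Gabriel. Des catégories abéliennes. *Bull. Soc. Math. France* 90 (1962).
- [Hai02] Phùng Hô Hai. An embedding theorem for abelian monoidal categories. *Compositio Math.* 132 (2002).
- [KS06] M. Kashiwara and P. Schapira. *Categories and Sheaves*. Springer, 2006.
- [Ost03] V. Ostrik. Module categories, weak Hopf algebras and modular invariants. *Transform. Groups* 8 (2003).
- [Pre09] M. Prest. *Purity, Spectra and Localisation*. Cambridge University Press, 2009.
- [SY26] K. Shimizu and H. Yadav. Ribbon categories from ind-exact algebras: simple current case. arXiv:2603.28215.
- [SZ24] M. Stroiński and T. Zorman. Reconstruction of module categories in the infinite and non-rigid settings. arXiv:2409.00793.
- [Zor26] T. Zorman. *Categorical Reconstruction Theory*. Dissertation, TU Dresden. arXiv:2602.19860.
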